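# Exact Impedance Statistics of Lossy Chaotic Cavities with Any Number of Ports

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We obtain the probability density function (PDF) of the normalized impedance matrix of a time-reversal invariant chaotic cavity, for any number of ports and any uniform loss. The PDF is elementary for an even number of ports, and is a single integral of an elementary function for an odd number. The odd case was an open problem beyond one port. We also prove that every convex measure of the impedance fluctuations is nonincreasing in the loss. At a given mean resonance width, uniform loss gives the smallest fluctuations of any distribution of absorbers.

**PACS#: 05.45.Mt, 03.65.Nk, 02.10.Yn**

## 1. Introduction:

A ray-chaotic enclosure with $M$ ports is described by an $M\times M$ impedance matrix that varies erratically with frequency and shape. Normalizing it by the radiation impedance of the ports leaves a matrix $z$ that carries no information about the antennas [1,2]. The corresponding scattering matrix is $s=(z-1)(z+1)^{-1}$. Hemmady et al. [1] studied a one-port cavity whose PDF for $z$ is predicted to depend only on the loss parameter $\alpha=k^2/(\Delta k_n^2Q)$. They observed that the fluctuations shrink as absorbing strips are added, and they inferred $\alpha$ from the variance $1/(\pi\alpha)$.

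Much exact theory is now available (see [3] for a review). With time-reversal symmetry, the law of $s$ is known for weak [4] and strong [5] loss. At arbitrary loss it is known for two ports [6] and for one port [7]. The one-port result gives the cumulative distribution as a sum of four products of integrals. Marginal laws of off-diagonal entries were found in [8].

The most general results are those of Jarosz, Vidal and Kanzieper [9] and Grabsch [10]. Ref. [9] treats finitely many loss channels by an infinite series of zonal polynomials. For equal channels and even $M$, it converts the series to an $M/2$-fold integral. Ref. [10] takes the uniform-loss limit of that integral, again for even $M$, and states that a similar representation for odd $M$ is an open problem. Localized losses have been studied for one port and for resonance properties [11,12].

Here we solve the odd case and obtain one normalized formula for all $M$ (Theorem 1). The main step is to interpret "$M/2$ integration variables" as $(M+1)/2$ unit charges together with one charge $-1/2$. We then prove a general form of the observation that loss reduces fluctuations, and compare all distributions of loss (Theorem 2). These are theorems about the standard random matrix models. We report no measurements or simulations.

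## 2. Model:

For uniform loss, the random coupling model [2] is

$$z_\alpha=\frac1\pi\lim_{L\to\infty}\sum_{|\epsilon_k|<L}\frac{w_kw_k^\top}{\alpha-i\epsilon_k}. \tag{1}$$

The $\epsilon_k$ form the bulk eigenvalue process of the Gaussian orthogonal ensemble at unit density. The $w_k$ are independent standard Gaussian vectors in $\mathbb R^M$. Almost surely $\mathrm{Re}\,z_\alpha$ is positive definite, so the scattering matrix $s_\alpha$ has norm less than 1. We write $\gamma=4\pi\alpha$.

For general loss we attach $n\ge M$ absorbing channels [6,12]. Let $N=M+n$, and draw

$$U=\begin{pmatrix}r&B^\top\\B&r'\end{pmatrix}$$

from the circular orthogonal ensemble COE($N$), with $r$ of size $M\times M$. This is the law on symmetric unitary matrices that is invariant under $U\to VUV^\top$ for all unitary $V$. Channel $c$ returns its wave with amplitude $\rho_c=e^{-\ell_c/2}$, where $\ell_c>0$. With $\rho=\mathrm{diag}(\rho_c)$,

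$$s=r+B^\top\rho(1-r'\rho)^{-1}B,\qquad z=(1+s)(1-s)^{-1}. \tag{2}$$

An input $a$ loses the power $\sum_c(1-\rho_c^2)|b_c|^2$, where $b=(1-r'\rho)^{-1}Ba$. Since $B$ has rank $M$ almost surely, $\|s\|<1$. By the Moldauer–Simonius relation [13], the mean resonance width corresponds to the loss parameter $\sum_c\ell_c/(4\pi)$.

The two models are connected as follows. The connection is familiar [6], and we prove the form that we need.

**Lemma 1.** *If all $\ell_c=\gamma/n$, then $s$ converges in distribution to $s_\alpha$ as $n\to\infty$.*

*Proof.* Here $\rho$ is a scalar. By the Schur complement formula, $(1+\rho s)(1-\rho s)^{-1}$ is the upper left block of $(1+\rho U)(1-\rho U)^{-1}$.

Write the eigenvalues of $U$ as $e^{2\pi i\epsilon_k/N}$ with $|\epsilon_k|\le N/2$. The eigenvectors form an independent Haar orthogonal matrix. Its first $M$ rows have the law of $(WW^\top)^{-1/2}W$, where $W=(w_1,\dots,w_N)$. The block therefore has the law of

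$$\Big(\frac{WW^\top}{N}\Big)^{-1/2}\sum_kh_N(\epsilon_k)\,w_kw_k^\top\,\Big(\frac{WW^\top}{N}\Big)^{-1/2},\qquad h_N(\epsilon)=\frac1N\coth\Big(\frac{\pi\alpha}{n}-\frac{i\pi\epsilon}{N}\Big).$$

As $n\to\infty$, we have $\rho\to1$ and $WW^\top/N\to1$. The $\epsilon_k$ converge to the bulk process [14], and $h_N\to1/[\pi(\alpha-i\epsilon)]$ locally uniformly.

It remains to bound the terms with $|\epsilon_k|>L$. There $|h_N|\le C/|\epsilon|$ and $|\mathrm{Re}\,h_N|\le C/\epsilon^2$, while $\mathrm{Im}\,h_N$ is odd. The mean of these terms is thus $O(1/L)$. The COE form factor satisfies $\langle|\mathrm{tr}\,U^j|^2\rangle\le2N$ for $j\ne0$ [15]. By Parseval's identity, the variance of each entry is at most $4\int_{L<|\epsilon|<N/2}|h_N|^2d\epsilon=O(1/L)$, uniformly in $n$. The bulk process also has a bounded form factor, so the same estimate shows that (1) converges in mean square. Let $n\to\infty$ and then $L\to\infty$. ∎

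We use five published facts. For an $n\times n$ matrix $X$ with eigenvalues $x_i$, write $F_n(\nu;X)={}_2F_1(\nu,\nu;\frac{n+1}2;X)$ for the hypergeometric function of a real symmetric matrix argument. Densities refer to Lebesgue measure on the real and imaginary parts of the entries on and above the diagonal.

**(F1)** The block $r$ has density $\det(1-r^\dagger r)^{(n-M-1)/2}/V_n$, where $V_n$ is the normalizing constant [9,14].

**(F2)** The matrix $s$ in (2) has the law of the block $r$ when the COE measure is weighted by the Poisson kernel $\det(1-\rho^2)^{(N+1)/2}|\det(1-\rho r')|^{-(N+1)}$ [16].

**(F3)** For $U\in$ COE($n$), real $\nu$ and real diagonal $D$ with $\|D\|<1$, we have $\langle|\det(1-DU)|^{-2\nu}\rangle=F_n(\nu;D^2)$ [17,9].

**(F4)** Euler's transformation reads $F_n(\nu;X)=\det(1-X)^{(n+1)/2-2\nu}F_n(\frac{n+1}2-\nu;X)$. Also, $F_n$ is the only symmetric function of the $x_i$ that is analytic at $0$, equals 1 there, and solves, for each $i$,

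$$x_i(1-x_i)\partial_i^2F+\Big[1-\Big(2\nu+1-\frac{n-1}2\Big)x_i\Big]\partial_iF+\frac12\sum_{j\ne i}\frac{x_i(1-x_i)\partial_iF-x_j(1-x_j)\partial_jF}{x_i-x_j}=\nu^2F.$$

See [18, Theorems 7.4.3 and 7.5.5].

**(F5)** For $U\in$ COE($n$), $\langle|\det(1-U)|^M\rangle=\prod_{j=0}^{n-1}g(j)g(j+2M)/g(j+M)^2$, where $g(j)=\Gamma(1+j/2)$ [19].

## 3. Results:

We first give the PDF for uniform loss. Let $T_1,\dots,T_M\in(0,1]$ be the eigenvalues of $1-s^\dagger s$, and set

$$p(t)=t(1-t)\prod_{i=1}^M(1-T_it),\qquad K(t,y)=\Big(\gamma+\frac2{t-y}\Big)\frac{p(t)-p(y)}{t-y}-\frac{p'(t)+p'(y)}{t-y}.$$

The apparent poles cancel, so $K$ is a polynomial. Define antisymmetric matrices $A$ and $A^0$ by

$$A_{kl}=(l-k)\int_0^1t^{k+l-1}p(t)e^{-\gamma t}dt,\qquad A^0_{kl}=\frac{l-k}{(k+l+1)(k+l+2)},\qquad 0\le k,l<M. \tag{3}$$

When $M$ is odd, add one more row and column, with

$$A_{kM}=\int_{-\infty}^0\frac{e^{\gamma y/2}\,dy}{\sqrt{|p(y)|}}\int_0^1t^ke^{-\gamma t}K(t,y)\,dt,\qquad A^0_{kM}=\frac2{k+1},\qquad 0\le k<M. \tag{4}$$

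**Theorem 1.** *For every $M\ge1$ and $\alpha>0$, the matrix $z_\alpha$ has the following PDF on symmetric matrices with $\mathrm{Re}\,z>0$:*

$$P(z)=\frac{C_M\,(\gamma/2)^{M(M+1/2)}}{\det(\mathrm{Re}\,z)^{M+1}}\;\frac{\mathrm{Pf}\,A}{\mathrm{Pf}\,A^0}\;\prod_{i=1}^MT_i^{-M/2}\exp\Big[-\frac{\gamma(1-T_i)}{2T_i}\Big], \tag{5}$$

*where*

$$C_M=\pi^{-M(M+1)/2}\,2^{-M(M+3)/2}\prod_{k=0}^{M-1}\frac{\Gamma(1+k/2)}{\Gamma(1+(M+k)/2)}.$$

All the $t$ integrals are elementary, and a Pfaffian is linear in its last column. Thus (5) contains no quadrature for even $M$ and exactly one for odd $M$.

The proof has three steps. We represent $F_n(-M/2;X)$ by an integral, use it to solve the model with $n$ equal channels, and let $n\to\infty$.

Let $m=\lceil M/2\rceil$. Place charges $q_a=1$ at points $y_1,\dots,y_m\in(0,1)$. If $M$ is odd, place a further charge $q_0=-1/2$ at $y_0\in(-\infty,0)$. In both cases

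$$\sum_aq_a=\frac M2,\qquad 1-2q_a^2=-q_a. \tag{6}$$

For a weight $w$, define

$$\Phi=\prod_a|w(y_a)|^{q_a}\prod_{a<b}|y_a-y_b|^{4q_aq_b},\qquad J[w]=\int\Phi\,\prod_ady_a. \tag{7}$$

For $w(y)=y(1-y)\prod_{i=1}^n(1-\tau_iy)$ with $\tau_i\in[0,1]$, we write $J(\tau_1,\dots,\tau_n)$.

Every weight below satisfies $0\le w\le y(1-y)$ on $(0,1)$ and $|w|\ge|y(1-y)|$ on $(-\infty,0)$. For even $M$ this makes $\Phi$ bounded. For odd $M$ it gives

$$\Phi\le\Phi_*=|y_0(1-y_0)|^{-1/2}\prod_{j=1}^m\frac{y_j}{(y_j-y_0)^2}. \tag{8}$$

The integral over each $y_j$ is at most $\log(1+1/|y_0|)$, so $\Phi_*$ is integrable. It dominates all limits of $J$ taken below.

**Lemma 2.** *For all $M,n\ge1$ and $\tau_i\in(0,1]$,*

$$F_n\big(-M/2;\mathrm{diag}(1-\tau_i)\big)=\frac{J(\tau_1,\dots,\tau_n)}{J(1,\dots,1)}. \tag{9}$$

For even $M$ this is a case of Kaneko's theorem [20], and we follow his method of integrating by parts. The two solutions $q=1$ and $q=-1/2$ of the quadratic in (6) are the two screening charges of Dotsenko and Fateev [21].

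*Proof.* The function $J$ is symmetric. It is analytic for $\mathrm{Re}\,\tau_i>0$, because there $|1-\tau_iy_0|\ge1$. With $x_i=1-\tau_i$ and $\nu=-M/2$, the system in (F4) becomes $\mathcal D_iF=0$, where now $\partial_i=\partial/\partial\tau_i$ and

$$\mathcal D_i=\tau_i(1-\tau_i)\partial_i^2-[\tau_i+M(1-\tau_i)]\partial_i+\frac12\sum_{j\ne i}\tau_j\frac{(1-\tau_i)\partial_i-(1-\tau_j)\partial_j}{\tau_i-\tau_j}-\frac{M^2}4.$$

By uniqueness and analyticity, it suffices to prove $\mathcal D_iJ=0$ for distinct $\tau_j\in(0,1)$.

Fix $i$, write $\tau=\tau_i$, and set

$$V(y)=\frac{y(1-y)}{1-\tau y},\quad u_a=\frac{y_a}{1-\tau y_a},\quad G_j=\sum_a\frac{q_ay_a}{1-\tau_jy_a},\quad H=\sum_aq_au_a^2.$$

Then $\partial_j\Phi=-G_j\Phi$ and $\partial_i^2\Phi=(G_i^2-H)\Phi$. The factors $G_j$ and $H$ are bounded, so we may differentiate under the integral sign. Partial fractions give

$$D_{ab}:=\frac{V(y_a)-V(y_b)}{y_a-y_b}=1-(1-\tau)(u_a+u_b)-\tau(1-\tau)u_au_b,$$

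with $D_{aa}=V'(y_a)$, and

$$\frac{Vw'}{w}(y_a)=1-2u_a+\tau(1-\tau)u_a^2+\sum_{j\ne i}\frac{\tau_j}{\tau-\tau_j}\Big[(1-\tau)u_a-\frac{(1-\tau_j)y_a}{1-\tau_jy_a}\Big].$$

Differentiating (7) and symmetrizing the pair terms, we find

$$\frac1\Phi\sum_a\frac{\partial[V(y_a)\Phi]}{\partial y_a}=\sum_a(1-2q_a^2)D_{aa}+\sum_aq_a\frac{Vw'}w(y_a)+2\sum_{a,b}q_aq_bD_{ab}.$$

By (6), the first two sums on the right add up to

$$-2\tau G_i+2\tau(1-\tau)H+\sum_{j\ne i}\tau_j\frac{(1-\tau)G_i-(1-\tau_j)G_j}{\tau-\tau_j}.$$

The third equals $M^2/2-2M(1-\tau)G_i-2\tau(1-\tau)G_i^2$. Hence

$$\sum_a\frac{\partial[V(y_a)\Phi]}{\partial y_a}=-2\,\mathcal D_i\Phi. \tag{10}$$

Each term on the left is absolutely integrable. For even $M$ it is bounded. For odd $M$ it is at most a constant times $\Phi_*$, because $V'$, $Vw'/w$, $V(y_j)/(y_j-y_0)$ and $V(y_0)/(y_j-y_0)$ are bounded, and the poles at $y_j=y_k$ are cancelled by the zeros of $\Phi$.

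We may therefore integrate each term first over its own variable. The product $V(y_j)\Phi$ vanishes at $y_j=0,1$. The product $V(y_0)\Phi$ is $O(|y_0|^{1/2})$ at $0$ and $O(|y_0|^{-2m})$ at $-\infty$. All boundary terms vanish, so $\mathcal D_iJ=0$. ∎

We next solve the model with finitely many equal absorbers.

**Proposition 1.** *Let $n\ge M$ and $1-\rho_c^2=\tau\in(0,1]$ for all $c$. Put $\tilde T_i=T_i+\tau(1-T_i)$. Then $s$ has density*

$$P_n(s)=\frac{\tau^{M(M+1/2)}}{V_n}\;\frac{J(\tilde T_1,\dots,\tilde T_M,\tau,\dots,\tau)}{J(1,\dots,1)}\prod_{i=1}^M\frac{T_i^{(n-M-1)/2}}{\tilde T_i^{\,M+(n+1)/2}}, \tag{11}$$

*where each $J$ has $n$ arguments.*

*Proof.* The reduction to $F_n$ follows [9]. By (F2), $P_n$ is the density in (F1) times the conditional mean of the Poisson kernel given $r=s$.

Given $r=s$, the squared singular values of $r'$ form the matrix $Y=\mathrm{diag}(1-T_1,\dots,1-T_M,1,\dots,1)$. By invariance, $r'$ has the law of $VY^{1/2}V^\top$ with $V$ Haar unitary. Since $V^\top V\in$ COE($n$), (F3) shows that the conditional mean is

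$$\tau^{n(N+1)/2}F_n\big(\tfrac{N+1}2;(1-\tau)Y\big).$$

The matrix $1-(1-\tau)Y$ has eigenvalues $\tilde T_1,\dots,\tilde T_M,\tau,\dots,\tau$. Euler's transformation turns the mean into

$$\tau^{n(N+1)/2}\Big(\tau^{n-M}\prod_i\tilde T_i\Big)^{-M-(n+1)/2}F_n\big(-M/2;(1-\tau)Y\big).$$

The total power of $\tau$ is $M(M+1/2)$. Lemma 2 now gives (11). ∎

*Proof of Theorem 1.* Take $\tau=1-e^{-\gamma/n}$ in (11) and let $n\to\infty$. Laplace's method gives

$$V_n\sim\pi^{M(M+1)/2}\,2^{-M(M-1)/2}\,(n/2)^{-M(M+1)/2}.$$

In (9) and (F3), let all $\tau_i\to0$. The product in (F5) telescopes, so

$$\frac{J[y(1-y)]}{J(1,\dots,1)}=\prod_{k=0}^{M-1}\frac{g(k)\,g(n+M+k)}{g(M+k)\,g(n+k)}\sim\Big(\frac n2\Big)^{M^2/2}\prod_{k=0}^{M-1}\frac{g(k)}{g(M+k)}.$$

These powers of $n/2$ combine with $\tau^{M(M+1/2)}$ to give $(\gamma/2)^{M(M+1/2)}$.

The $i$th factor of the product in (11) tends to $T_i^{-3M/2-1}e^{-\gamma(1-T_i)/(2T_i)}$. By (8), the numerator $J$ tends to $J[pe^{-\gamma y}]$. Both limits are uniform on compact subsets of $\|s\|<1$. Testing against compactly supported functions and using Lemma 1, we conclude that $\lim P_n$ is the density of $s_\alpha$.

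The change of variables from $s$ to $z$ is

$$ds=2^{M(M+1)}|\det(1+z)|^{-2(M+1)}dz=2^{-M(M+1)}\Big(\frac{\prod_iT_i}{\det\mathrm{Re}\,z}\Big)^{M+1}dz.$$

This yields (5), with $J[pe^{-\gamma y}]/J[y(1-y)]$ in place of the ratio of Pfaffians.

It remains to evaluate $J$ for $w=pe^{-\gamma y}$. Let $\phi_k(t)=t^k$ for $k<M$. For odd $M$, also let $\phi_M(t)=-1/(t-y_0)$. The $2m\times2m$ confluent determinant $\det[\phi_k(y_j),\phi_k'(y_j)]$ equals $\prod_{1\le j<l\le m}(y_j-y_l)^4$ for even $M$. For odd $M$ it is multiplied by the divided difference of $\phi_M$ on the doubled nodes, which is $\prod_j(y_j-y_0)^{-2}$. In both cases it equals the pair product in (7).

De Bruijn's formula [22] evaluates the integral over $y_1,\dots,y_m$ as

$$m!\,\mathrm{Pf}\Big[\int_0^1w\,(\phi_k\phi_l'-\phi_k'\phi_l)\,dt\Big].$$

The entries with $k,l<M$ are the $A_{kl}$ of (3). For odd $M$, write $y=y_0$ and integrate the last column by parts. Its entries become

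$$\int_0^1t^ke^{-\gamma t}\Big[\frac{2p(t)}{(t-y)^2}-\frac{p'(t)-\gamma p(t)}{t-y}\Big]dt. \tag{12}$$

The remaining integral over $y$, with weight $v(y)=e^{\gamma y/2}|p(y)|^{-1/2}$, acts only on this column and converges absolutely. For $t>0$, the total derivative

$$\frac{\partial}{\partial y}\frac{2p(y)v(y)}{t-y}=v(y)\Big[\frac{2p(y)}{(t-y)^2}+\frac{p'(y)+\gamma p(y)}{t-y}\Big]$$

integrates to zero over $y<0$. Subtracting its bracket from the bracket in (12) leaves $K(t,y)$. Thus $J[pe^{-\gamma y}]=m!\,\mathrm{Pf}\,A$.

Finally, set all $T_i=0$, so that $K=\gamma(1-t-y)$, and let $\gamma\to0$. Then $\int_{-\infty}^0vK\,dy\to2$ uniformly in $t$, so $A\to A^0$. Hence $J[y(1-y)]=m!\,\mathrm{Pf}\,A^0$, which is positive. ∎

Passing to the singular values of $s$ gives the joint density of the $T_i$ for all $M$:

$$P(T_1,\dots,T_M)\propto\mathrm{Pf}\,A\;\prod_{i<j}|T_i-T_j|\prod_iT_i^{-3M/2-1}e^{-\gamma/(2T_i)}. \tag{13}$$

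The proper delay times, in units of the Heisenberg time, are $T_i/\gamma$ [10]. For even $M$, (13) agrees with [10]. For odd $M$, it answers the question posed there.

For the single port of [1], put $T=4\,\mathrm{Re}\,z/|1+z|^2$. Then (5) reads

$$P(z)=\Big(\frac\gamma{2\pi}\Big)^{3/2}\frac{|1+z|}{8(\mathrm{Re}\,z)^{5/2}}\exp\Big[-\frac{\gamma|z-1|^2}{8\,\mathrm{Re}\,z}\Big]\int_0^\infty\frac{(c_0+c_1\xi+c_2\xi^2)\,e^{-\gamma\xi/2}}{\sqrt{\xi(1+\xi)(1+T\xi)}}\,d\xi, \tag{14}$$

where, with $e_0=(1-e^{-\gamma})/\gamma$ and $e_1=(e_0-e^{-\gamma})/\gamma$,

$$c_0=1-e_0-T(e_0-e_1),\qquad c_1=\gamma e_0+T(1-2e_0),\qquad c_2=\gamma e_0T.$$

Two limits check this formula. For large $\gamma$ the integral is asymptotic to $\sqrt{2\pi/\gamma}$. We then obtain a normalized Gaussian in which $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ each have variance $4/\gamma=1/(\pi\alpha)$, the value used in [1]. For $\gamma\to0$ at fixed $T/\gamma$ the integral tends to 2, which gives the weak-loss law of [4].

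We now turn to the dependence of the fluctuations on the amount and distribution of loss. Let $f\ge0$ be continuous and plurisubharmonic on the symmetric matrices with $\|s\|<1$. This class contains every nonnegative convex function of $s$ or of $z$, since $z$ is holomorphic in $s$. Examples are $|z_{ab}-\delta_{ab}|^q$ for $q\ge1$, and the transmitted power $|s_{ab}|^2$. Write $\Psi(\ell)=\langle f(s)\rangle$ for the model (2) and $\Psi_\alpha=\langle f(s_\alpha)\rangle$. The value $+\infty$ is allowed.

**Theorem 2.** *For every $M$ and every such $f$:*

*(a) $\Psi(\ell_1,\dots,\ell_n)$ is symmetric, convex, and nonincreasing in each $\ell_c$.*

*(b) $\Psi_\alpha$ is convex and nonincreasing in $\alpha$.*

*(c) If $\sum_c\ell_c\le4\pi\alpha$, then $\Psi(\ell)\ge\Psi_\alpha$. For bounded $f$, $\Psi_\alpha$ is the infimum over all such losses.*

*Proof.* Fix $0<\lambda<1$, and let $\Psi^\lambda$ and $\Psi^\lambda_\alpha$ be the averages of the bounded function $f(\lambda s)$.

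Allow the $\rho_c$ to be complex, with $|\rho_c|<1$. The matrix $s$ in (2) is then a holomorphic function of $\rho$ with $\|s\|\le1$. Hence $\langle f(\lambda s)\rangle$ is plurisubharmonic in $\rho$.

For diagonal unitary $D$, replacing $U$ by $\mathrm{diag}(1,D)\,U\,\mathrm{diag}(1,D)$ has the same effect on $s$ as replacing $\rho$ by $D^2\rho$. The average therefore depends only on the moduli $|\rho_c|$. A plurisubharmonic function with this property is convex and nondecreasing in the variables $\log|\rho_c|=-\ell_c/2$. Invariance under permutations gives symmetry. This proves (a) for $\Psi^\lambda$.

For each fixed $\rho$ with entries in $(0,1]$, $\det(1-r'\rho)$ is a nonzero real-analytic function of $U$, so it is nonzero almost surely. By bounded convergence, $\Psi^\lambda$ extends continuously to $\ell_c=0$.

A channel with $\ell_c=0$ can be removed without changing the law of $s$. Indeed, closing one channel of a COE($N+1$) matrix gives a symmetric unitary $N\times N$ matrix. Its law is invariant under $U\to VUV^\top$, so it is COE($N$).

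Now pad $\ell$ with zeros to length $k$ and average over permutations. If $\sum_c\ell_c\le\gamma$, convexity and monotonicity give

$$\Psi^\lambda(\ell)=\Psi^\lambda(\ell,0,\dots,0)\ge\Psi^\lambda(\gamma/k,\dots,\gamma/k).$$

By Lemma 1 the right side tends to $\Psi^\lambda_\alpha$ as $k\to\infty$. It is convex and nonincreasing in $\gamma$ for each $k$. This proves (b) and the inequality in (c) at fixed $\lambda$.

Finally, the law of $s$ is invariant under $s\to e^{i\theta}s$, as one sees by rotating the phases of the ports. The same holds for $s_\alpha$ by Lemma 1. For $\|s\|<1$, subharmonicity shows that the average of $f(\lambda e^{i\theta}s)$ over $\theta$ increases to that of $f(e^{i\theta}s)$ as $\lambda\uparrow1$. Thus $\Psi^\lambda\uparrow\Psi$ and $\Psi_\alpha^\lambda\uparrow\Psi_\alpha$, and all the inequalities pass to the limit. The statement about the infimum follows from Lemma 1. ∎

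**Corollary.** *For uniform loss $\alpha$, and for any losses with $\sum_c\ell_c\le4\pi\alpha$, each port $a$ satisfies*

$$\langle(\mathrm{Re}\,z_{aa}-1)^2\rangle\ge\frac1{\pi\alpha},\qquad\langle(\mathrm{Im}\,z_{aa})^2\rangle\ge\frac1{\pi\alpha}. \tag{15}$$

*Proof.* By Theorem 2(c) it suffices to treat (1). Condition on the levels $\epsilon_k$. The square of a standard Gaussian has variance 2, so the mean conditional variances of the real and imaginary parts are

$$\frac2{\pi^2}\int\frac{\alpha^2\,d\epsilon}{(\alpha^2+\epsilon^2)^2}\qquad\text{and}\qquad\frac2{\pi^2}\int\frac{\epsilon^2\,d\epsilon}{(\alpha^2+\epsilon^2)^2}.$$

Both equal $1/(\pi\alpha)$, and each is a lower bound for the corresponding mean square. ∎

For uniform loss, (15) also follows from the known impedance correlation function [23]. Its extension to all distributions of loss rests on Theorem 2.

## 4. Discussion and Conclusions:

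Theorem 1 gives the universal PDF of the whole normalized impedance matrix, with its normalization, for any number of ports. It supplies the odd cases missing from [9,10]. For one port it replaces the products of integrals in [7] by the single integral (14). It can be used directly as a likelihood for estimating $\alpha$ from multi-port data.

Theorem 2 shows in what sense the quality factor controls the fluctuations. It does not determine the PDF when the loss is localized. For one port and $n$ equal absorbers, the density of $T$ given by (11) behaves as $T^{n/2-1}$ near $T=0$, whereas (13) vanishes exponentially there. The quality factor does determine a sharp lower bound on the fluctuations, namely that of the uniform-loss law. In particular, by (15), the value of $\alpha$ inferred from the variance formula $1/(\pi\alpha)$ can never exceed the true one within these models.

In this comparison $Q$ is defined by the mean resonance width, that is, by $\sum_c\ell_c$. We have not proved a comparison at fixed total absorption $\sum_c(1-e^{-\ell_c})$, although the two sums agree to first order for weak absorbers. Nor have we reduced the multi-port PDF for unequal absorbers to quadratures. For that case the series of [9] remains the available exact expression.
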